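\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\adj}{{\rm adj}}

\title{The length of MSRD and MOSRD codes with square blocks:\\when $q-1$ is the maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

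\maketitle

\begin{abstract}
Linearized Reed--Solomon codes and linearized multiplicity codes are $\F_{q^m}$-linear codes with up to $q-1$ blocks of $m$ columns. They attain the Singleton bound for the sum-rank metric and for the ordered sum-rank metric with $r$ rows, respectively. For $m\geq 2$, this number of blocks has been conjectured to be maximum. For the sum-rank metric ($r=1$), where the general bound was $2q-3$, we prove the bound $q-1$ in every nontrivial dimension whenever $q>162m^4$. For $r\geq2$, we determine all the parameters for which such codes exist, over every field. The conjecture turns out to be true for $q\geq4$ and false for $q=2$ and $q=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The MDS conjecture predicts that, up to known exceptions, no nontrivial linear MDS code is longer than an extended Reed--Solomon code. It holds over prime fields \cite{ball}, and a proof in even characteristic has recently appeared \cite{chen-huang}.

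The same question can be asked in other metrics. Linearized Reed--Solomon codes \cite{linearizedRS} are maximum sum-rank distance (MSRD) codes. Mart\'inez-Pe\~nas \cite{mosrd} extended them to linearized multiplicity codes, which are maximum ordered sum-rank distance (MOSRD) codes. The codewords consist of $\ell$ blocks in $\F_{q^m}^{r\times m}$, and $r=1$ is the MSRD case. These codes exist in every dimension $k$ if $\ell\leq q-1$.

Consider any $\F_{q^m}$-linear MOSRD code with $m\geq2$ and $2\leq k\leq rm\ell-2$. It is proven in \cite[Th. 7.2]{mosrd} that
\begin{equation}\label{eq_known}
\ell\leq\begin{cases}
2q-3 & \text{if } r=1,\\
q & \text{if } r\geq2,\ m=2 \text{ and } k \text{ is odd},\\
q-1 & \text{otherwise}.
\end{cases}
\end{equation}
The first bound also follows from the support distributions in \cite{fundamental}, whose nonnegativity amounts to a single inequality \cite{fan}. For $r=1$, such counting arguments give $\ell\leq q-1$ when $\min\{k,m\ell-k\}\leq m$, but they lose about one block for every $m$ further dimensions. Astore and Zullo \cite{astore} studied this case geometrically, found a code with $q=\ell=k=3$ and $m=2$, and conjectured that $\ell\leq q-1$ if $\min\{k,m\ell-k\}\geq4$. The MOSRD conjecture \cite[Conj. 7.4]{mosrd} adds that $\ell\leq q-1$ whenever $r\geq2$.

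In this work, we prove the following, for $m\geq2$ and $2\leq k\leq rm\ell-2$.
\begin{enumerate}
\item If $r=1$ and $q>162m^4$, then a linear MSRD code exists if and only if $\ell\leq q-1$ (Theorem \ref{th_msrd}). There is no restriction on the characteristic and no further restriction on $k$. Thus, for each $m$, the conjecture of Astore and Zullo has at most finitely many exceptions.
\item If $r\geq2$, then a linear MOSRD code exists if and only if $\ell\leq q-1$, or $m=\ell=q=2$ and $k$ is odd, or $m=2$, $\ell=q=3$ and $k\in\{3,6r-3\}$ (Theorem \ref{th_mosrd}).
\end{enumerate}
We do not settle the conjecture for $r=1$ and $q\leq162m^4$.

The proof of the first result recovers, from an arbitrary long MSRD code, the structure of a linearized Reed--Solomon code. In the latter, the determinants of the blocks of a codeword are values of one polynomial, its reduced norm (see \cite{caruso, twisted}). Each block corresponds to a point of $\PP^1(\F_q)$, and the points $0$ and $\infty$ cannot be used. We show that, after shortening to dimension $4$, the block determinants of any long MSRD code lie on a rational curve. We then show that the resulting point of each block does not depend on the shortening, and that two points are always missing. The starting point is that a determinant without rational zeros must factor over $\Fb$ when $q$ is large. This idea is due to Menichetti \cite{menichetti} in the setting of semifields, and related arguments are used for scattered polynomials \cite{bartoli-zhou}.

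The manuscript is organized as follows. In Section \ref{sec_systems}, we describe MOSRD codes as systems of vectors and treat dimension three. In Section \ref{sec_mosrd}, we settle the case $r\geq2$. In Section \ref{sec_forms}, we introduce the norm forms of an MSRD code. In Section \ref{sec_special}, we show that their span contains a reducible form, and in Section \ref{sec_curve}, that they lie on a curve. Finally, in Section \ref{sec_msrd}, we prove the bound for $r=1$. \\

\textbf{Notation:} We fix $m\geq2$ and write $\K=\F_{q^m}$ and $[s]_q=(q^s-1)/(q-1)$. The norm of $\K$ over $\F_q$ is $N$. If $m=2$, we write $\bar x=x^q$. The symbol $\sim$ denotes equality up to a nonzero scalar. All codes are $\K$-linear, and we relabel blocks freely.

\section{MOSRD codes as systems of vectors} \label{sec_systems}

In this section, we restate the MOSRD property as a condition of linear independence, as done for $r=1$ in \cite{geometry, astore}. We then apply it in dimension three.

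Let $X=(X_1,\ldots,X_\ell)$ with $X_i\in\K^{r\times m}$. Its ordered sum-rank weight is the sum, over all $i$ and $j$, of the dimension of the $\F_q$-span of the columns of the first $j$ rows of $X_i$. For $u\in\F_q^m$, let $z_i(u)$ be the number of consecutive zeros at the top of the column $X_iu^\intercal$. Let $Z_i$ be the maximum of $\sum_h z_i(u_h)$ over all bases $u_1,\ldots,u_m$ of $\F_q^m$. By \cite[Th. 3.4]{mosrd}, the weight of $X$ is $rm\ell-\sum_iZ_i$. Hence a code $\C$ of dimension $k$ is MOSRD if and only if $\sum_iZ_i\leq k-1$ for all its nonzero codewords.

Let $V$ be the space of linear forms on $\C$, and let $v_{i,j}(u)\in V$ be the $j$th entry of $X_iu^\intercal$. Then $\C$ is MOSRD if and only if the following holds.
\begin{itemize}
\item[(M)] For all bases $u_{i,1},\ldots,u_{i,m}$ of $\F_q^m$ and all integers $0\leq z_{i,h}\leq r$ with sum at most $k$, the vectors $v_{i,j}(u_{i,h})$, for $1\leq j\leq z_{i,h}$, are $\K$-linearly independent.
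\end{itemize}
We write $U_i=v_{i,1}(\F_q^m)$, and $E_i$ for its $\K$-span. Property (M) is preserved if we delete the last row of a block. It is also preserved, with $k-m$ in place of $k$, if we pass to $V/E_i$ and delete the first row of block $i$. The dual of an MOSRD code is MOSRD after reversing the rows \cite[Th. 4.6]{mosrd}, so we may always assume that $k\leq rm\ell/2$.

If $m=2$, then $U_i$ defines a Baer subline of the projective line $E_i$. Two points of $E_i$ are \emph{conjugate} if the involution fixing this subline exchanges them. The next lemma is the flock theorem of Thas \cite{thas} and Orr \cite{orr}, for which we give a short proof.

\begin{lemma}[\textbf{Flocks} \cite{orr, thas}] \label{lemma_flock}
The two points of $\PP^1(\F_{q^2})$ not covered by $q-1$ pairwise disjoint Baer sublines are conjugate with respect to each of them.
\end{lemma}
\begin{proof}
Let the two points be $0$ and $\infty$. The sublines have equations $f_j(x,x^q)=0$, where $f_j=(x-a_j)(y-\bar a_j)-c_j$, and $\prod_jf_j(x,x^q)=x^{q^2-1}-1$. The substitution $y=x^q$ is injective on polynomials of degree less than $q$ in $x$. Hence $\prod_jf_j=(xy)^{q-1}-1$, and each $f_j$ is of the form $xy-c$.
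\end{proof}

\begin{proposition}[\textbf{Dimension three}] \label{prop_dim3}
If (M) holds with $m=2$, $k=3$ and $\ell=q$, then $q\leq3$. If $q=3$, then the lines $E_1,E_2,E_3$ form a triangle, and the two vertices on each side are conjugate. Moreover, if block $i$ has a second row, then the line through $v_{i,1}(u)$ and $v_{i,2}(u)$ contains the vertex opposite to $E_i$, for all $u\neq0$.
\end{proposition}
\begin{proof}
Assume $q\geq3$. Project from a point $w$ of the subline $U_1$. By (M), the other blocks give $q-1$ disjoint sublines, which miss the image of $E_1$. By Lemma \ref{lemma_flock}, exactly one more line $\tau_w$ through $w$ misses these blocks, and it meets $E_j$ in the conjugate $p_j$ of $E_1\cap E_j$. If $p_j\neq p_l$, then $\tau_w$ does not depend on $w$, and so $\tau_w=E_1$, which is false. Hence $E_2,\ldots,E_q$ pass through a point $p\notin E_1$.

The same holds for every block. If $q\geq4$, then $E_3\cap E_4$ would thus lie both on and off $E_2$. If $q=3$, we obtain the triangle. The line in the last claim is $\tau_w$ for $w=v_{i,1}(u)$, by (M).
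\end{proof}

\section{The length $\ell$ vs the field size $q$ for $r\geq2$} \label{sec_mosrd}

In this section, we decide the remaining case of the MOSRD conjecture with $r\geq2$. When $m=2$, we identify $\F_q^2$ with $\K$.

\begin{theorem}[\textbf{Existence of MOSRD codes}] \label{th_mosrd}
Let $r\geq2$, $m\geq2$ and $2\leq k\leq rm\ell-2$. An MOSRD code of dimension $k$ in $(\K^{r\times m})^\ell$ exists if and only if one of the following holds:
\begin{enumerate}
\item $\ell\leq q-1$.
\item $m=2$, $\ell=q=2$ and $k$ is odd.
\item $m=2$, $\ell=q=3$ and $k\in\{3,6r-3\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Case 1 is attained by linearized multiplicity codes \cite[Th. 3.8]{mosrd}. By (\ref{eq_known}) and duality, we may thus assume that $m=2$, $\ell=q$, and $k\leq r\ell$ is odd. Since $(k-3)/2\leq\ell(r-1)$, we can remove first rows until the dimension is $3$ without exhausting any block. By Proposition \ref{prop_dim3}, a code can only exist if $q\leq3$.

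\emph{Existence for $q=k=3$.} Let $e_i$, for $i\in\Z/3\Z$, be a basis of $\K^3$, let $N(\gamma)=-1$, and put
$$ v_{i,1}(x)=xe_{i+1}+\gamma\bar xe_{i+2},\qquad v_{i,2}(x)=xe_i,\qquad v_{i,3}(x)=xe_{i+1}. $$
Further rows are arbitrary, and the third is omitted if $r=2$. One vector from each block gives the determinant $xyz+\gamma^3\overline{xyz}$, which is nonzero since $N(-\gamma^3)\neq1$. The other triples in (M) are independent by inspection. (The first rows alone have the parameters of the code in \cite{astore}.)

\emph{Nonexistence for $q=3$ and $5\leq k\leq3r$.} Since $(k-5)/2\leq3(r-2)$, we may reduce to $k=5$ and $r=2$. The lines $E_i$ are pairwise skew and span $V$, so there is a relation $p_1+p_2+p_3=0$ with $0\neq p_i\in E_i$, unique up to a scalar. Let $p_i'$ be the conjugate of $p_i$. We may assume that $v_{i,1}(x)=xp_i+\bar xp_i'$. The vectors $p_1,p_2,p_1',p_2',p_3'$ form a basis of $V$.

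Modulo $E_1$, the triangle of Proposition \ref{prop_dim3} has vertices $p_2,p_2',p_3'$. Thus $v_{1,2}(1)\sim p_2'+\gamma_1p_3'$ modulo $E_1$, with $\gamma_1\neq0$. This vector is independent of $p_2+\eta p_2'$ and $p_3+\zeta p_3'$ modulo $E_1$ whenever $N(\eta)=N(\zeta)=1$. Hence $N(\gamma_1)=-1$. Modulo $E_2$, the vertex opposite to $E_1$ is $p_3'$, so $v_{1,2}(1)\in\langle v_{1,1}(1),p_3',E_2\rangle$. Combining both facts and permuting the blocks cyclically, we obtain
$$ \langle v_{i,1}(1),v_{i,2}(1)\rangle=\langle p_i+p_i',\ p_{i+1}'+\gamma_ip_{i+2}'\rangle,\qquad \gamma_i^4=N(\gamma_i)=-1. $$
Modulo these spaces for $i=1,2$, we have $p_3+\zeta p_3'\equiv(\zeta-\gamma_1-\gamma_2^{-1})p_3'$. By (M), this is nonzero whenever $N(\zeta)=1$, that is, $N(1+\gamma_1\gamma_2)\neq-1$. Now $(\gamma_1\gamma_2)^4=1$, and $w^2=-1$ implies $N(1+w)=1-w^2=-1$. Hence $(\gamma_1\gamma_2)^2=1$. Likewise $(\gamma_2\gamma_3)^2=(\gamma_3\gamma_1)^2=1$, and so $\gamma_1^4=1$, a contradiction.

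\emph{Existence for $q=2$.} Consider the matrices $M=(M_{ij})_{i,j\in\{0,1\}}$ over $\F_4[z]$ with
\begin{equation}\label{eq_degrees}
4\deg(M_{ij})+2i+2j\leq k-1.
\end{equation}
They form a space of dimension $k$. By Hensel's lemma, there are units $\alpha\in\F_4[[z]]$ and $\beta\in\F_4[[z+1]]$ with $\alpha^2+\alpha=z+1$ and $\beta^2+\beta=z$. For $u\in\F_4$, let $(y_0,y_1)^\intercal=M(\bar u,u\alpha)^\intercal$. List the constant coefficients of $y_0$ and $y_1$, then their coefficients of $z$, and so on. The first $r$ entries of this list define $X_1u^\intercal$. Define $X_2$ in the same way from $(\bar u,u\beta)M$ and powers of $z+1$. Then
$$ z_1(u)\leq\min\{2\,\ord_0(y_0),\ 2\,\ord_0(y_1)+1\}, $$
and similarly for $z_2$. It suffices to prove that $Z_1+Z_2\leq k-1$ if $M\neq0$.

Assume that $\det M\neq0$. The vectors $(\bar u,u\alpha)$, for $u$ in a basis of $\F_4$, have a unit determinant. Hence $Z_1\leq2\,\ord_0(\det M)+1$, and likewise $Z_2\leq2\,\ord_1(\det M)+1$. We conclude since $\deg(\det M)\leq(k-3)/2$.

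Otherwise, $M_{ij}=ga_ib_j$ with $\gcd(a_0,a_1)=\gcd(b_0,b_1)=1$. Put $h(b)=\max\{2\deg b_0,2\deg b_1+1\}$ and define $h(a)$ likewise. Let $\epsilon=1$ if $a_0(0)=0$, let $\epsilon'=1$ if $b_0(1)=0$, and let them be $0$ otherwise. For $u\neq0$, the series $\bar ub_0+u\alpha b_1$ divides
$$ (\bar ub_0)^2+\bar uu\,b_0b_1+(z+1)(ub_1)^2. $$
This polynomial has degree $h(b)$ and is divisible by $(z+1)^{\epsilon'}$. Hence the series has order at most $h(b)-\epsilon'$. Moreover, it is a unit for at least one of the two elements $u$ of any basis. This gives the first of the following two bounds, and the second is symmetric:
$$ Z_1\leq4\,\ord_0(g)+2\epsilon+2(h(b)-\epsilon'),\qquad Z_2\leq4\,\ord_1(g)+2\epsilon'+2(h(a)-\epsilon). $$
Thus $Z_1+Z_2\leq4\deg g+2h(a)+2h(b)$, which is at most $k-1$ by (\ref{eq_degrees}).
\end{proof}

\section{Norm forms and their slices} \label{sec_forms}

From now on, $r=1$. In this section, we attach a multilinear form to each block and collect its basic properties.

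\begin{definition}[\textbf{Shortenings}]
An \emph{$n$-shortening} is a tuple $S=(W_i)_i$ of $\F_q$-subspaces $W_i\subseteq U_i$ whose dimensions add up to $k-n$. We let $V_S$ be the quotient of $V$ by their $\K$-span. Block $j$ is \emph{full} if $W_j=0$. For $u\in U_i\setminus W_i$, we obtain an $(n-1)$-shortening $S+u$ by adding $u$ to $W_i$.
\end{definition}

By (M), up to $n$ vectors from the spaces $U_i/W_i$ are $\K$-independent in $V_S$, provided that those from the same block are $\F_q$-independent.

Fix $S$ with $n\geq2$ and identify $V_S=\K^n$. For $a\in\Z/m\Z$, let $V_a$ be a copy of $\Fb^n$. For a full block, let $\overline U_j=U_j\otimes\Fb$, and let $\pi_a:\overline U_j\to V_a$ be the linear extension of the coordinatewise power $u\mapsto u^{q^a}$. An \emph{$m$-form} is a multilinear form over $\Fb$ in the variables $\lambda_a\in V_a^*$. We restrict it to $S+u$ by requiring $\lambda_a(\pi_au)=0$ for all $a$.

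Let $\sigma$ act on polynomials by raising the coefficients to the power $q$ and replacing $\lambda_a$ by $\lambda_{a+1}$. An $m$-form is \emph{rational} if $\sigma$ fixes it. We put
$$ \tilde\Delta(x)=\Delta(x,x^q,\ldots,x^{q^{m-1}}), $$
a homogeneous polynomial of degree $[m]_q$ that determines $\Delta$.

\begin{definition}[\textbf{Norm forms}]
Fix $\varepsilon\in\K^*$ with $\varepsilon^q=(-1)^{m-1}\varepsilon$. We call $\lambda_a\pi_a$ the $a$th \emph{row}. The \emph{norm form} $\Delta_j$ of a full block is $\varepsilon$ times the determinant of the $m$ rows on a fixed basis of $U_j$. It is rational. We denote by $\LL(S)$ the $\F_q$-span of the norm forms.
\end{definition}

We use two standard facts on Moore determinants \cite[Ch. 3]{lidl}. First, $\tilde\Delta_j\sim\prod_ux(u)$, where $u$ runs over $U_j\setminus\{0\}$ modulo $\F_q^*$. Second, if $\lambda_a=x^{q^a}$ with $x\in\K^n$, then any $s$ cyclically consecutive rows have rank $\min\{s,\dim_{\F_q}x(U_j)\}$.

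\begin{lemma} \label{lemma_forms}
\begin{enumerate}
\item An $m$-form that vanishes on $S+u$ for all nonzero $u\in U_j$ is a multiple of $\Delta_j$.
\item Any $n$ norm forms are linearly independent.
\item $\Delta_j$ is absolutely irreducible. If $n\geq3$ and $0\neq u\in U_j$, then so is the determinant on $U_j/\F_qu$, in $S+u$, of any $m-1$ cyclically consecutive rows.
\end{enumerate}
\end{lemma}
\begin{proof}
By (M), $\tilde\Delta_j$ is a product of $[m]_q$ distinct linear forms, which proves Item 1. For Item 2, evaluate at a nonzero $x\in\K^n$ that vanishes at one point of each of $n-1$ blocks. For Item 3, substitute $x,x^q,\ldots$ for the consecutive variables. The result is squarefree, whereas a factor not involving the first variable would become a $q$th power.
\end{proof}

\begin{definition}[\textbf{Special forms and slices}]
A nonzero rational $m$-form is \emph{special} if it is reducible over $\Fb$. Let $\Omega=\Fb(\lambda_2,\ldots,\lambda_{m-1})$. The \emph{slice} of an $m$-form is the same polynomial, seen as a bilinear form in $\lambda_0,\lambda_1$, that is, as a matrix in $V_0\otimes V_1$ over $\Omega$.
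\end{definition}

The irreducible factors of a special form involve disjoint sets of variables, and $\sigma$ permutes them. Hence a special form is
\begin{equation}\label{eq_special}
R=A_0A_1\cdots A_{e-1},\qquad e\geq2,\quad e\mid m,
\end{equation}
where $A_b\sim\sigma^bA_0$ is irreducible and involves exactly the variables $\lambda_a$ with $a\equiv b \pmod e$. Its slice $P\otimes P'$ has rank one, and each of the points $P,P'$ determines $R$ up to a scalar. Conversely, by Gauss's lemma, a rational form whose slice has rank one is special.

Let $H_j$ be the slice of $\Delta_j$. The common kernel $Y_j\subseteq U_j\otimes\Omega$ of rows $2,\ldots,m-1$ has dimension $2$. If $y,y'$ is a basis of it, then
$$ H_j\sim\pi_0y\otimes\pi_1y'-\pi_0y'\otimes\pi_1y. $$
As $\Delta_j$ is irreducible, $H_j$ has rank $2$. Its column space is $L_j=\pi_0Y_j$ and its row space is $L_j'=\pi_1Y_j$.

\begin{lemma}[\textbf{Position of the slices}] \label{lemma_slices}
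Let $n=4$.
\begin{enumerate}
\item If $i\neq j$, then $L_i\cap L_j=0$ and $L_i'\cap L_j'=0$.
\item No special form is a linear combination of three norm forms.
\item If $m\geq3$ and $P\otimes P'$ is the slice of a special form, then $P\notin L_j$ and $P'\notin L_j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is an open condition, so we may check it at a specialization where $Y_i$ and $Y_j$ still have dimension $2$. Take $\lambda_a=x^{q^a}$, where $0\neq x\in\K^4$ vanishes on a $2$-dimensional $W\subseteq U_i$ and at a nonzero $u\in U_j$. Then $Y_i=\overline W$ and $Y_j=\langle u,y\rangle$. Rows $2,\ldots,m-1,0$ have rank $m-1$ on $U_j$, so $\lambda_0(\pi_0y)\neq0$. Since $\pi_0W$ and $\pi_0u$ span $\ker\lambda_0$, we get $L_i+L_j=V_0$. For the row spaces, use rows $1,\ldots,m-1$.

By Item 1, $H_i+cH_j$ has rank $4$ if $c\neq0$. Adding a third slice leaves rank at least $2$, which proves Item 2.

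For Item 3, let $Y^+$ be the common kernel of rows $2,\ldots,m-2$. Specializing at an $x$ with a $3$-dimensional kernel on $U_j$ shows that $\pi_0$ and $\pi_{m-1}$ are injective on $Y^+$. By (\ref{eq_special}), we may take $P$ independent of $\lambda_{m-1}$. If $P=\pi_0y$ with $y\in Y_j$, then $y\in Y^+$ is also independent of $\lambda_{m-1}$. Hence $\lambda_{m-1}(\pi_{m-1}y)=0$ forces $y=0$. For $P'$, use rows $3,\ldots,m-1$ and the variable $\lambda_2$.
\end{proof}

Finally, let $\kappa_j$ be obtained from $\Delta_j$ by replacing row $1$ by a second row $\lambda_0'\pi_0$. We see it as a vector in $\wedge^2V_0$ with entries in $\K[\lambda_2,\ldots,\lambda_{m-1}]$. Define $\kappa_j'\in\wedge^2V_1$ by replacing row $0$ by $\lambda_1'\pi_1$. The formula for $H_j$ gives
\begin{equation}\label{eq_kappa}
\wedge^2H_j=\pm\,\kappa_j\otimes\kappa_j'.
\end{equation}

\begin{lemma} \label{lemma_primitive}
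If $n\geq3$, then the entries of $\kappa_j$ have no common factor, and neither do those of $\kappa_j'$.
\end{lemma}
\begin{proof}
Let $0\neq u\in U_j$. Restrict $\lambda_0,\lambda_2,\ldots,\lambda_{m-1}$ to $S+u$, and fix $\lambda_0'$ with $\lambda_0'(\pi_0u)=1$. Then $\kappa_j$ becomes a determinant as in Lemma \ref{lemma_forms}(3), which is irreducible and involves $\lambda_0$. The proof for $\kappa_j'$ is the same.
\end{proof}

\section{Special forms} \label{sec_special}

For the rest of the manuscript, we assume that $q>162m^4$. In this section, we show that any four norm forms of a $4$-shortening span a special form. We use the following two results.
\begin{itemize}
\item (Chevalley--Warning \cite[Ch. 6]{lidl}) A homogeneous polynomial over $\F_q$ of positive degree, with more variables than its degree, has a nontrivial zero.
\item (Cafure--Matera \cite[Th. 5.4]{cafure}) An absolutely irreducible polynomial of degree $\delta$ over $\F_q$ has a zero with coordinates in $\F_q$ if $q>2\delta^4$.
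\end{itemize}

\begin{proposition}[\textbf{Existence of special forms}] \label{prop_special}
If blocks $0,1,2,3$ are full in a $4$-shortening $S$, then $\Delta_0-c_1\Delta_1-c_2\Delta_2-c_3\Delta_3$ is special for some $c_1,c_2,c_3\in\F_q^*$.
\end{proposition}
\begin{proof}
The coefficients will be nonzero by Lemma \ref{lemma_slices}(2). For $u=(u_1,u_2,u_3)\in\overline U_1\times\overline U_2\times\overline U_3$, put
$$ \Lambda_a(u)=\det(\pi_au_1,\pi_au_2,\pi_au_3,\,\cdot\,)\in V_a^*,\qquad G(u)=\Delta_0(\Lambda_0(u),\ldots,\Lambda_{m-1}(u)). $$
The polynomial $G$ is defined over $\F_q$ and has degree $m$ in each $u_i$. By (M), it has no zero with $0\neq u_i\in U_i$ for all $i$. By Chevalley--Warning, each factor of $G$ over $\F_q$ has degree $0$ or $m$ in each $u_i$. None of them is absolutely irreducible, by Cafure--Matera with $\delta\leq3m$ (set one coordinate of each $u_i$ equal to $1$).

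We also need a remark on $Y_1\times Y_2\times Y_3$. By Lemma \ref{lemma_slices}(1), there are coordinates in which $\pi_0u_1=(u_1,0)$, $\pi_0u_2=(0,u_2)$ and $\pi_0u_3=(u_3,u_3)$. Writing brackets for $2\times2$ determinants,
$$ \Lambda_0(u)(p,p')\sim[u_1,u_3][u_2,p']-[u_2,u_3][u_1,p]. $$
Thus $\Lambda_0$ vanishes on the diagonal $\mathcal D$ of $(\PP^1)^3$. The trilinear forms vanishing on $\mathcal D$ make up a space of dimension $4$, so each of them is $\Lambda_0(u)(P)$ for some $P$. The same holds for $\Lambda_1$, in other coordinates.

\emph{The case $m=2$.} Here $Y_i=\overline U_i$ and $G=g\bar g$, with $g$ trilinear over $\K$. We may assume that $g$ vanishes on $\mathcal D$, so $g=\Lambda_0(u)(P)$ with $P\in\K^4$. Let $\mathcal E=\Delta_0-P\otimes\bar P$. Then $\tilde{\mathcal E}$ vanishes at the $(q+1)^3$ distinct points $\Lambda_0(u)$ with $0\neq u_i\in U_i$. These form the reduced complete intersection of $\tilde\Delta_1,\tilde\Delta_2,\tilde\Delta_3$. By Noether's theorem, $\mathcal E$ is a linear combination of $\Delta_1,\Delta_2,\Delta_3$. The coefficients lie in $\F_q$ since $\mathcal E$ is rational.

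From now on, $m\geq3$.

\emph{Step 1: The factors of $G$.} Let $\Pi$ run over the $2$-dimensional subspaces of $V_0$ such that all three maps $\overline U_i\to V_0/\Pi$ are onto. The triples $u$ with $\pi_0u_1,\pi_0u_2,\pi_0u_3$ in some such $\Pi$ form an irreducible set, being the image of a vector bundle. As $\Lambda_0$ vanishes on this set, so does an absolutely irreducible factor $G_0$ of $G$.

For nonzero $u_2\in U_2$ and $u_3\in U_3$, the space $\Pi=\langle\pi_0u_2,\pi_0u_3\rangle$ qualifies, by (M) and $m\geq3$. Thus $G_0(\cdot,u_2,u_3)$ is a nonzero polynomial vanishing on $\{\Lambda_0(\cdot,u_2,u_3)=0\}$. In particular, $G_0$ involves $u_1$, and likewise $u_2$ and $u_3$. Hence, after scaling, $G=G_0\cdots G_{e-1}$ is the product of the Frobenius conjugates of $G_0$. Here $e\geq2$, and each $G_b$ has degree $d=m/e$ in each $u_i$. By conjugation, $G_b(\cdot,u_2,u_3)$ vanishes on $\{\Lambda_a(\cdot,u_2,u_3)=0\}$ for all $a\equiv b\pmod e$.

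\emph{Step 2: Restriction to $T=S+u_2+u_3$.} The $2d$ coordinates of the maps $\Lambda_a(\cdot,u_2,u_3)$, for $a\equiv0\pmod e$, are independent linear forms on $\overline U_1$. Otherwise, by Galois descent, some nonzero $x\in V_T^*$ would satisfy ${\rm Tr}_{\K/\F_{q^e}}(x(U_1))=0$. Then $x$ would have a kernel of dimension at least $e\geq2$ on $U_1$, contradicting (M).

Hence $G_0(\cdot,u_2,u_3)$, which has degree $d$ and vanishes when any of these $d$ pairs of coordinates does, is a multilinear form $A$ in these $\Lambda_a$. By Lemma \ref{lemma_forms}(1), we have $\Delta_0-\prod_{b=0}^{e-1}\sigma^bA=c\,\Delta_1$ on $T$, with $c=c(u_2,u_3)\in\F_q$. For $w=(w_b)_{b\in\Z/e\Z}\in\overline U_1^{\,e}$, let $\Phi_j(w,u_2,u_3)$ be the value of $\Delta_j$ at $\lambda_a=\Lambda_a(w_{a\bmod e},u_2,u_3)$. We have shown that
\begin{equation}\label{eq_star}
\Phi_0-c\,\Phi_1=\prod_bG_b(w_b,u_2,u_3),
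\end{equation}
and also that $\Phi_1(\cdot,u_2,u_3)\neq0$, for all nonzero $u_2\in U_2$ and $u_3\in U_3$.

\emph{Step 3: $c$ is constant.} Since $q>2m$, cross-multiplying (\ref{eq_star}) for two values of $w$ gives a polynomial identity. So $c$ is a rational function of degree $0$ in $u_2$ and in $u_3$. Its denominator divides the gcd $h(u_2,u_3)$ of the coefficients of $\Phi_1$ as a polynomial in $w$. Now $h$ is defined over $\F_q$ and has no zero with $0\neq u_i\in U_i$. If it involves $u_2$, then it has degree $m$ in $u_2$. Fixing a nonzero $u_3\in U_3$, we then get $\Phi_1=h(u_2)h'(w)$.

However, $\Phi_1$ vanishes on the linear space of pairs $(w,u_2)$ with $\pi_0w_0\equiv\pi_0u_2$ modulo $\pi_0u_3$. This space projects onto both factors, since $m\geq3$, so neither $h$ nor $h'$ vanishes on it. This contradiction, and the same one for $u_3$, show that $c$ is a constant $c_1$. Thus (\ref{eq_star}) is a polynomial identity. The same argument gives identities for blocks $2$ and $3$, with constants $c_2,c_3$ and the same $G_b$.

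\emph{Step 4: Slices.} On $Y_1\times Y_2\times Y_3$, we have $\Lambda_a(u)=\nu_a(u)\lambda_a$ for $2\leq a\leq m-1$, with $\nu_a$ trilinear. Neither $G$ nor the $\nu_a$ vanish identically there, as one sees by specializing $\lambda_a=\Lambda_a(u)$ with $0\neq u_i\in U_i$. Let $g_b$ be $G_b$ divided by those $\nu_a$ with $a\equiv b\pmod e$. By (\ref{eq_star}),
\begin{equation}\label{eq_star2}
(H_0-c_1H_1)\big(\Lambda_0(w_0,u_2,u_3),\Lambda_1(w_1,u_2,u_3)\big)=\prod_bg_b(w_b,u_2,u_3).
\end{equation}
So the denominator of $g_b$ does not involve $u_1$, nor by symmetry $u_2$ or $u_3$. Hence $g_0$ and $g_1$ are trilinear. The other $g_b$ lie in $\Omega$, and we absorb them into $g_0$.

Suppose that $g_0$ does not vanish on $\mathcal D$. Taking $(w_0,u_2,u_3)\in\mathcal D$ in (\ref{eq_star2}) shows that $[u_2,u_3]$ divides $g_1$. By symmetry, so does $[u_1,u_3]$, which is impossible. Hence $g_0=\Lambda_0(u)(P)$, and similarly $g_1=\Lambda_1(u)(P')$.

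Let $\mathcal E=H_0-\sum_ic_iH_i-P\otimes P'$. Reducing a matrix modulo $u\in Y_j$ will mean reducing it modulo $\pi_0u$ on the left and $\pi_1u$ on the right. By (\ref{eq_star2}) and its analogues, $\mathcal E$ vanishes modulo any two of the generic vectors $u_1,u_2,u_3$. Now a matrix that vanishes modulo every nonzero $u\in Y_j$ lies in $L_j\otimes L_j'$ and is alternating there, so it is a multiple of $H_j$. Thus, modulo $u_3$, $\mathcal E$ is a multiple of both $H_1$ and $H_2$, hence zero. So $\mathcal E$ is a multiple of $H_3$, and by symmetry of $H_2$. Therefore $\mathcal E=0$, and $\Delta_0-\sum_ic_i\Delta_i$ has a slice of rank one.
\end{proof}

\section{The curve of a shortening} \label{sec_curve}

In this section, $S$ is a $4$-shortening. We show that its norm forms lie on a rational curve, except perhaps for one block when $m=2$.

A \emph{family} of degree $s$ is a vector of binary forms of degree $s$ in $t\in\PP^1$. It is \emph{free} if it never vanishes. A family of $m$-forms is \emph{rational} if its coefficients are. We write $t-\tau$ for a linear form vanishing at $\tau$. We use three elementary facts.
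\begin{itemize}
\item A quotient of binary forms of degree at most $s$ that takes values in $\F_q$ at $2s+1$ points of $\PP^1(\F_q)$ is defined over $\F_q$.
\item Distinct irreducible curves of degrees $s$ and $s'$ share at most $ss'$ points.
\item A family of degree at most $3$ spanning a space of dimension $3$, or of degree at most $5$ spanning a space of dimension $4$, parametrizes its image birationally.
\end{itemize}

\begin{lemma}[\textbf{Cubic families}] \label{lemma_cubic}
Let $L\subseteq V_0$ and $L'\subseteq V_1$ be $2$-dimensional over $\Omega$. Consider three or more slices $H_j$ with $L_j\neq L$ and $L_j'\neq L'$, and suppose that their span modulo $L\otimes L'$ has dimension at most $2$. Then, in bases extending bases of $L$ and $L'$, each of them is proportional to a value of
\begin{equation}\label{eq_cubic}
H(t)=\begin{pmatrix}M\,\adj(D)\,M' & \delta M\\ \delta M' & \delta D\end{pmatrix},\qquad\delta=\det D,
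\end{equation}
where $M,M',D$ are families of $2\times2$ matrices of degree $1$.
\end{lemma}
\begin{proof}
Outside the upper left corner, the $H_j$ are proportional to values of a family of degree $1$, with blocks $M,M',D$. Reduced modulo $L$ on the left, the $H_j$ are nonzero and have pairwise independent row spaces. Each is therefore a combination, with nonzero coefficients, of two others $H_i,H_l$, and its column space is $(L_i+L_l)/L=V_0/L$. Hence $L_j\cap L=0$, and similarly $L_j'\cap L'=0$. So the value of $D$ is invertible. Since $H_j$ has rank $2$, its corner is $MD^{-1}M'$.
\end{proof}

\begin{lemma}[\textbf{Five blocks}] \label{lemma_five}
If five norm forms $\Delta_1,\ldots,\Delta_5$ are linearly independent, then $m=2$ and, for some $i$, the span of $H_1,\ldots,H_5$ meets $L_i\otimes L_i'$ in dimension $3$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the $\Omega$-span of the five slices. By Proposition \ref{prop_special}, it contains slices $R_j=P_j\otimes P_j'$ of special forms involving exactly the blocks other than $j$. These forms are pairwise nonproportional, hence so are the $P_j$, and so are the $P_j'$. We use Sylvester's inequality: a combination of the $R_j$ with support $\Sigma$ has rank at least
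$$ \dim\langle P_j:j\in\Sigma\rangle+\dim\langle P_j':j\in\Sigma\rangle-|\Sigma|. $$

Suppose that the $R_j$ are independent. Then $H_i$ is a combination of them, with support $\Sigma_i$. The $P_j$ span $V_0$, so they satisfy a unique relation, whose support $\Theta$ has size at least $3$. Define $\Theta'$ likewise from the $P_j'$. If $\Sigma_i$ contains neither $\Theta$ nor $\Theta'$, then $|\Sigma_i|=2$ and $L_i=\langle P_j:j\in\Sigma_i\rangle$. Such sets are disjoint, so there are at most two of them. In all cases $|\Sigma_i|\leq4$, with equality only if $\Sigma_i\supseteq\Theta\cup\Theta'$.

If $\Sigma_i$ and $\Sigma_l$ both contain $\Theta$, then $L_i+L_l=V_0$ forces $|\Sigma_i\cup\Sigma_l|=5$. Hence $|\Sigma_i|=|\Sigma_l|=4$ and $\Theta=\Theta'=\Sigma_i\cap\Sigma_l$, and no third set contains $\Theta$. The same holds for $\Theta'$. So at most two of the sets contain $\Theta$ or $\Theta'$. This accounts for only four of the five blocks, a contradiction.

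Thus some $s$ of the $R_j$ form a minimal dependent set, with span $\mathcal R$. Their $P_j$ and $P_j'$ span spaces $L$ and $L'$ with $\dim L+\dim L'\leq s$, and both dimensions are at least $2$. Modulo a $2$-dimensional space on the left, at most one $H_i$ vanishes and the others are pairwise independent. So the kernel of this reduction has codimension at least $2$ in $\mathcal M$, and the same holds on the right. This excludes $s=5$. Hence $s=4$, $\dim L=\dim L'=2$ and $\dim\mathcal M=5$, and $\mathcal R$ is the kernel of the reduction modulo $L$ and of that modulo $L'$.

If no $H_i$ lies in $\mathcal R$, then Lemma \ref{lemma_cubic} gives $\dim\mathcal M\leq4$, a contradiction. So $L=L_i$ and $L'=L_i'$ for some $i$, and $m=2$ by Lemma \ref{lemma_slices}(3).
\end{proof}

\begin{definition}[\textbf{Exceptional blocks}]
A full block $0$ is \emph{exceptional} for $S$ if $m=2$ and the span of four other slices meets $L_0\otimes L_0'$ in dimension at least $2$.
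\end{definition}

\begin{lemma} \label{lemma_exceptional}
Assume that $S$ has at least six full blocks.
\begin{enumerate}
\item If no block is exceptional, then $\dim\LL(S)=4$, and the slice $P\otimes P'$ of a special form in $\LL(S)$ satisfies $P\notin L_j$ and $P'\notin L_j'$ for all full $j$.
\item At most one block is exceptional. If block $0$ is, then the other slices span a space of dimension $4$, and they lie on a free family (\ref{eq_cubic}) with $L=L_0$ and $L'=L_0'$.
\end{enumerate}
\end{lemma}
\begin{proof}
In Item 1, the dimension follows from Lemma \ref{lemma_five}, and the second claim for $m\geq3$ is Lemma \ref{lemma_slices}(3). If $m=2$, then $P\in L_j$ is equivalent to $P'\in L_j'$. In that case $P\otimes P'$ and $H_j$ would make block $j$ exceptional.

For Item 2, let $\mathcal M=\langle H_1,\ldots,H_4\rangle$ meet $L_0\otimes L_0'$ in dimension at least $2$. It cannot do the same with $L_l\otimes L_l'$ for $l\neq0$. Otherwise $\mathcal M$ would be the sum of the two intersections, and every $L_i$, for $1\leq i\leq4$, would meet $L_0$ or $L_l$. By Lemma \ref{lemma_five}, $\mathcal M$ therefore contains every $H_j$ with $j\neq0$, and any four of these span it. Uniqueness follows, and Lemma \ref{lemma_cubic} applies. The cubic family is free since it spans a space of dimension $4$.
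\end{proof}

In Item 2, if $\delta(\tau)=0$, then $H(\tau)$ has rank one and lies in $L_0\otimes L_0'$. If $\delta(\tau)\neq0$, then it has rank two, and its column and row spaces are complementary to $L_0$ and $L_0'$.

We call a $4$-shortening \emph{large} if it has at least $30$ full blocks.

\begin{proposition}[\textbf{The curve}] \label{prop_curve}
Let $S$ be large, with no exceptional block. Then there are distinct points $t_j\in\PP^1(\F_q)$, one for each full block, and a rational free family $\Delta(t)$ of degree $3$ or $4$ spanning $\LL(S)$, such that:
\begin{enumerate}
\item $\Delta(t)\sim\Delta_j$ if and only if $t=t_j$.
\item Let $v\neq0$ lie in a full block $i$. The restriction of $\LL(S)$ to $S+v$ has kernel $\F_q\Delta_i$, and $\Delta(t)$ restricts to $(t-t_i)\Gamma(t)$ with $\Gamma$ free. For $j\neq i$, we have $\Gamma(t)\sim\Delta_j$ on $S+v$ if and only if $t=t_j$.
\item If the degree is $3$, then $\Delta(\alpha)$ is special for some $\alpha\in\PP^1(\F_q)$.
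\end{enumerate}
\end{proposition}
\begin{proof}
Let $R\in\LL(S)$ be special, with slice $P\otimes P'$. By Lemma \ref{lemma_slices}(2), the norm forms give points of the plane $\PP(\LL(S)/R)$, no three of them collinear. Reducing slices modulo $P$ on the left gives a $3\times4$ matrix of linear forms on this plane. Its maximal minors are cubics through all these points.

The reductions of $H_i$ and $H_j$ have rank $2$, distinct column spaces and complementary row spaces. So, on the line $x\Delta_i+y\Delta_j$, the minors span $\langle x^2y,xy^2\rangle$, and their gcd restricts to a divisor of $xy$. If the gcd had degree at most $1$, there would be at most $2+9$ points. Hence it is a conic, it restricts to $xy$ on each such line, and it contains all the points. In particular, it is nondegenerate and defined over $\F_q$.

Parametrize the conic and lift it to a rational family $\Delta^{(2)}(t)$ of degree $2$, with $\Delta^{(2)}(t_1)\sim\Delta_1$. Then $\Delta_j\sim\Delta^{(2)}(t_j)+z_jR$, with $z_j\in\F_q$. Modulo a generic $y\in Y_1$, the slice of $\Delta^{(2)}$ becomes $(t-t_1)H^{(1)}(t)$, where $H^{(1)}$ is a $3\times3$ family of degree $1$. Since $H_j$ has rank $2$, taking determinants gives
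$$ (t_j-t_1)\,q_3(t_j)+z_j\,q_2(t_j)=0\qquad(j\neq1). $$
Here $q_3=\det H^{(1)}$, and $q_2$ is a multiple of the determinant of $H^{(1)}$ modulo $P$ and $P'$. We have $q_2(t_j)\neq0$, because $L_j$ is complementary to $\langle P,\pi_0y\rangle$ and $L_j'$ to $\langle P',\pi_1y\rangle$.

Hence $z_j=\zeta_1(t_j)/\zeta_2(t_j)$, where $\zeta_1,\zeta_2$ are coprime binary forms over $\F_q$ with $\deg\zeta_1-2=\deg\zeta_2\leq2$. Repeating the argument with another block in place of block $1$ shows that this also holds for $j=1$. Put
$$ \Delta(t)=\zeta_2(t)\Delta^{(2)}(t)+\zeta_1(t)R. $$
It spans $\LL(S)$, so $\deg\zeta_2\geq1$. It is proportional to $R$ at the roots of $\zeta_2$, which gives Item 3. Elsewhere it projects from $R$ to the conic, which gives Item 1. The kernel in Item 2 follows from Lemma \ref{lemma_forms}(2). The remaining claims hold because, modulo $R$ and $\Delta_i$, the family $\Gamma$ is $\zeta_2$ times a free family of degree $1$.
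\end{proof}

By the facts above, the points $t_j$ are unique up to a common M\"obius transformation.

\section{The length $\ell$ vs the field size $q$ for $r=1$} \label{sec_msrd}

In this section, we compare the curves of different shortenings and prove the bound for MSRD codes. Until the final theorem, we assume that $k\geq4$.

For a set $B$ of blocks, let $\Sh_B$ be the set of $4$-shortenings in which all blocks of $B$ are full. A \emph{move} replaces $S^++u$ by $S^++u'$, where $S^+$ is a $5$-shortening. Any two elements of $\Sh_B$ are joined by moves within $\Sh_B$, since a move can always increase $\sum_i\dim(W_i\cap W_i')$. If $\ell\geq q$ and $k\leq m\ell/2$, then $\Sh_B\neq\varnothing$ whenever $|B|\leq q/2$.

\begin{lemma}[\textbf{Exceptional blocks persist}] \label{lemma_persist}
Let $\ell\geq q$ and $k\leq m\ell/2$. A block that is exceptional for one large shortening is exceptional for every large shortening in which it is full. In particular, there is at most one such block.
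\end{lemma}
\begin{proof}
Since $\Sh_{B\cup B'}\neq\varnothing$ if $|B|=|B'|=30$, it suffices to consider a move within $\Sh_B$, where $|B|=30$ and $0\in B$. Suppose that block $0$ is exceptional for $S=S^++u$ but not for $S'=S^++u'$. Let $H(t)$ be the family (\ref{eq_cubic}) of $S$. In $S'$, block $0$ and all but at most one of the other full blocks lie on a family of degree at most $4$.

Restrict both families to $T=S^++u+u'$. Their images share more than $12$ points, so they coincide. Hence $H(t)|_T=(t-\tau)^sH^*(t)$ with $H^*(\tau)\sim H_0|_T$, for some $\tau$ and some $s\geq0$.

By (M), $u'\notin L_0$ in $V_S$, so restriction preserves ranks on $L_0\otimes L_0'$. If $\delta(\tau)=0$, then $H(\tau)|_T$ has rank one, whereas $H_0|_T$ has rank two. So $\delta(\tau)\neq0$. Reduce $H(t)|_T$ modulo $L_0$ on the left. By (\ref{eq_cubic}), the result is $\delta(t)$ times a nonzero family of degree $1$, and it vanishes to order at least $s+1$ at $\tau$. Hence $s=0$. Then $H(\tau)-cH_0$ vanishes on $T$ for some $c\neq0$, so it has rank at most $2$. But it has rank $4$, a contradiction.

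The last claim follows from Lemma \ref{lemma_exceptional}(2).
\end{proof}

\begin{lemma}[\textbf{Gluing}] \label{lemma_gluing}
Assume that no large shortening has an exceptional block, and let $|B|\geq40$. Up to a common M\"obius transformation, the points $t_j$, for $j\in B$, do not depend on $S\in\Sh_B$.
\end{lemma}
\begin{proof}
It suffices to show that a move from $S^++u$ to $S^++u'$ preserves the cross-ratio of four given blocks of $B$. Choose three other blocks $1,2,3\in B$, and nonzero $v\in U_1$ and $v'\in U_2$.

Suppose that $\Delta\in\LL(S^+)$ vanishes on $S^++v$. By Proposition \ref{prop_curve}(2), it is a multiple of $\Delta_1$ on $S^++w'$, for each nonzero $w'\in U_2$. By Lemma \ref{lemma_forms}(1), it is then a multiple of $\Delta_2$ on $S^++w$, for each nonzero $w\in U_1$. The same holds with $\Delta_3$, so $\Delta$ vanishes on $S^++w$. Hence $\Delta\in\F_q\Delta_1$. Therefore $\LL(S^++v)$ and $\LL(S^++v')$ are the quotients of $\LL(S^+)$ by $\Delta_1$ and by $\Delta_2$.

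Let $\Delta'(t)$ and $\Delta''(t)$ be their families, with points $t_j'$ and $t_j''$. On $S^++v+v'$, they restrict to $(t-t_2')\Gamma'(t)$ and $(t-t_1'')\Gamma''(t)$. The free families $\Gamma'$ and $\Gamma''$ parametrize birationally two plane curves of degree at most $3$ with more than $9$ common points. After a M\"obius transformation and a scaling, we may thus assume that $\Gamma'=\Gamma''$. By Proposition \ref{prop_curve}(2), $t_j'=t_j''$ for $j\in B\setminus\{1,2\}$.

Now $(t-t_1'')\Delta'(t)$ and $(t-t_2')\Delta''(t)$ agree modulo $\langle\Delta_1,\Delta_2\rangle$. They lift to a family $\Delta(t)$ in $\LL(S^+)$ of degree at most $5$, with $\Delta(t_j')\sim\Delta_j$ for $j\in B\setminus\{1,2\}$. Its restriction to $S^++u$ spans $\LL(S^++u)$, so it is birational. Its image shares more than $20$ points with the curve of $S^++u$, so it is that curve. By Proposition \ref{prop_curve}(1), the points of these blocks for $S^++u$ are the images of the $t_j'$ under a M\"obius transformation. The same holds for $S^++u'$.
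\end{proof}

The next lemma will exclude curves of degree $4$. Such curves do occur for shorter codes, namely twisted linearized Reed--Solomon codes \cite{twisted}.

\begin{lemma} \label{lemma_good}
Every set of at least $q-1$ points of $\PP^1(\F_q)$ has a subset $\mathcal A$ of size at most $q/3+5$ with the following property. Every $3$-dimensional space of binary cubics over $\F_q$ without a common root has a nonzero member with three distinct roots in $\mathcal A$.
\end{lemma}
\begin{proof}
In such a space, the members vanishing at $\tau$ are $t-\tau$ times a pencil of quadratics. If this pencil has a common root, then the space contains all multiples of a quadratic vanishing at $\tau$. It cannot do so for two nonproportional quadratics, so this happens for at most two points $\tau$. The pencil is inseparable for at most one $\tau$, since two such pencils would give all cubics. For any other $\tau$, the pairs of roots of the pencil are the orbits of an involution in ${\rm PGL}_2(\F_q)$.

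Thus it suffices that $\mathcal A$ contain four fixed points and, for each involution, two other points exchanged by it. There are at most $q^2$ involutions, and each has at least $(q-13)/2$ disjoint available pairs. Choose each available point independently with probability $1/4$. Some involution is missed with probability at most $q^2(15/16)^{(q-13)/2}<1/4$. By Markov's inequality, at most $(q+1)/3$ points are chosen with probability at least $1/4$.
\end{proof}

We now find the two missing points. In a $2$-shortening, $\kappa_j$ and $\kappa_j'$ are single polynomials.

\begin{lemma}[\textbf{Two special forms}] \label{lemma_two}
On a $2$-shortening, let $\Delta(t)$ be a rational free family of degree $1$ such that $\Delta(\alpha)$ is special, where $\alpha\in\PP^1(\F_q)$. Suppose that, for more than $4m$ full blocks,
$$ \Delta_j=c_j\Delta(t_j)\quad\text{and}\quad\kappa_j=c_js_j\kappa^\circ, $$
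where $t_j\in\PP^1(\F_q)$, $c_j\in\F_q^*$, $s_j\in\K^*$, and $\kappa^\circ$ is a fixed polynomial over $\K$. Then $\Delta(\beta)$ is special for exactly one more $\beta\in\PP^1(\F_q)$. Moreover, $N(s_j)=\psi(t_j)$, where
$$ \psi\sim(t-\alpha)^{m-i}(t-\beta)^i\quad\text{for some }0<i<m. $$
The same holds with $\kappa_j'$ in place of $\kappa_j$.
\end{lemma}
\begin{proof}
Put $\alpha=\infty$ and $\Delta(t)=\Delta+tR$, with $R$ as in (\ref{eq_special}), and let $d=m/e$. We may assume that $c_j=1$. By (M), $\tilde\Delta$ and $\tilde R$ have no common zero. Also, $\Delta$ and $R$ are coprime, since $\Delta_j$ is irreducible.

First, if $\beta\in\Fb$ and $\Delta+\beta R$ is reducible, then $\beta\in\F_q$. Indeed, some factor does not involve $\lambda_0$. So there is $x\neq0$ such that $\Delta+\beta R$ vanishes at $(\lambda_0,x^q,\ldots,x^{q^{m-1}})$ for all $\lambda_0$. Taking $\lambda_0=x$ and $\lambda_0=x^{q^m}$ gives
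$$ \tilde\Delta(x)+\beta\tilde R(x)=0=\tilde\Delta(x)^q+\beta\tilde R(x)^q, $$
whence $\beta^q=\beta$. The determinant of the slice of $\Delta(t)$ is a nonzero quadratic form in $t$. Hence at most one member of the family other than $R$ is reducible.

Write $\lambda_a=(x_a,1)$ and $\partial_a=\partial/\partial x_a$, so that row $a$ of block $j$ is $x_a\rho_a+\rho_a'$. Then $\partial_a\Delta_j$ is obtained by replacing row $a$ by $\rho_a$. Up to sign, $\sigma^a\kappa_j$ is obtained by replacing row $a+1$ by $\rho_a$, and $\sigma^a\kappa_j'$ by replacing row $a$ by $\rho_{a+1}$. Where $\Delta_j=0$, the adjugate of the matrix of rows has rank at most one. Therefore
$$ \prod_a\partial_a\Delta_j=\pm\prod_a\sigma^a\kappa_j=\pm\prod_a\sigma^a\kappa_j'\qquad\text{on }\{\Delta_j=0\}, $$
with signs independent of $j$. From here on, the proof is the same for $\kappa_j$ and $\kappa_j'$.

Let $J_a=R\,\partial_a\Delta-\Delta\,\partial_aR$. It is the resultant of $R$ and $\Delta$ in $\lambda_a$, so it is nonzero and does not involve $\lambda_a$. Consider the rational functions on $(\PP^1)^m$
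$$ f=-\frac{\Delta}{R},\qquad\Psi=\pm\frac{\prod_aJ_a}{R^m\prod_a\sigma^a\kappa^\circ}. $$
On $\{\Delta_j=0\}$, we have $f=t_j$ and $\Psi=N(s_j)$. Over $\Fb(x_1,\ldots,x_{m-1})$, the function $f$ is a M\"obius transform of $x_0$, so $\Psi$ is a rational function of $f$ of degree less than $2m$. It takes values in $\F_q$ at more than $4m$ points. Hence $\Psi=\psi(f)$ with $\psi\in\F_q(t)$.

We compute the order of $\Psi$ along $A_0$. If $a\equiv0\pmod e$, then $A_0$ does not divide $J_a$. If $a\equiv b\not\equiv0$, then $J_a$ is $R/A_b$ times the resultant of $A_b$ and $\Delta$ in $\lambda_a$. If $A_0$ divided this resultant, then $\Delta$ would vanish on the irreducible variety $\{A_0=A_b=0\}$. But $\tilde R$ has a zero $x\in\K^2\setminus\{0\}$ by Chevalley--Warning, and all factors of $R$ vanish there. We would get $\tilde\Delta(x)=\tilde R(x)=0$, which is impossible. Thus $\prod_aJ_a$ has order exactly $m-d$ along $A_0$.

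The polynomial $\sigma^a\kappa^\circ$ is multilinear and involves neither $\lambda_a$ nor $\lambda_{a+1}$. So the product of these polynomials has order at most $m-2d$ along $A_0$. It follows that $\psi$ has a pole at $\infty$ of some order $i$ with $d\leq i\leq m-d$.

In particular, $\psi$ has a finite zero. If $\beta$ is any finite zero or pole of $\psi$, then each irreducible factor of $\Delta+\beta R$ divides some $J_a$ or some $\sigma^a\kappa^\circ$. Such a factor omits a variable, so $\Delta+\beta R$ is reducible. Hence $\beta$ is unique and lies in $\F_q$, and $\psi\sim(t-\beta)^i$. Homogenizing gives the statement.
\end{proof}

\begin{theorem}[\textbf{Existence of MSRD codes}] \label{th_msrd}
Let $m\geq2$, $q>162m^4$ and $2\leq k\leq m\ell-2$. An MSRD code of dimension $k$ in $(\K^m)^\ell$ exists if and only if $\ell\leq q-1$.
\end{theorem}
\begin{proof}
Existence is given by linearized Reed--Solomon codes \cite{linearizedRS}. Conversely, suppose that $\ell\geq q$ and, by duality, that $k\leq m\ell/2$. If $k=2$, then the blocks give at least $q[m]_q>q^m+1$ distinct points of a line. If $k=3$ and $m\geq3$, then projecting from a point of a block gives at least $(q-1)[m]_q+[m-1]_q>q^m+1$ distinct points of a line. The case $k=3$, $m=2$ is Proposition \ref{prop_dim3}. So $k\geq4$.

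\emph{Step 1: A point for each block.} If a block is exceptional for some large shortening, call it block $0$ and set it aside, keeping it full. By Lemma \ref{lemma_persist}, the remaining blocks (at least $q-1$) satisfy the hypothesis of Lemma \ref{lemma_gluing}. Fix a set $B_0$ of $40$ of them, and fix their points. For any other block $j$, define $t_j$ by means of $\Sh_{B_0\cup\{j\}}$. Since $\Sh_B\neq\varnothing$ for $|B|\leq q/2-1$, Lemma \ref{lemma_gluing} shows that the $t_j$ are distinct. It also shows that they can serve as the points of every $4$-shortening with at least $40$ full blocks.

\emph{Step 2: The curves have degree $3$.} Choose a set $B$ of blocks whose points contain a set $\mathcal A$ as in Lemma \ref{lemma_good}, with $4m+40\leq|B|\leq q/2-5$. In a $3$-shortening, any three norm forms are independent. Hence the norm forms of $B$ cannot be proportional to the values at the $t_j$ of a rational free family of degree $3$ that spans a space of dimension $3$.

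This excludes block $0$. Indeed, take $S\in\Sh_B$, whose curve would be (\ref{eq_cubic}), and let $0\neq u\in U_0$. On $S+u$, this family spans a space of dimension $3$, because $L_0\otimes L_0'$ restricts to a space of dimension $1$. It remains free unless $u$ is one of at most four points, given by the matrices $H(\tau)$ of rank one. As $q+1>4$, we obtain a contradiction. So no block was set aside.

Similarly, by Proposition \ref{prop_curve}(2), the curve of $S\in\Sh_B$ has degree $3$ if some block outside $B$ is full in $S$. We call $S+v$ and $S+v+v'$ \emph{standard} if $S\in\Sh_B$ and $v,v'\neq0$ lie in distinct full blocks outside $B$. Standard $3$-shortenings and $2$-shortenings thus carry rational free families of degrees $2$ and $1$, respectively. These pass through $\Delta_j$ at $t_j$ for all full $j$. By Proposition \ref{prop_curve}(3) and Lemma \ref{lemma_slices}(2), they have a special member $\Delta(\alpha)$, with $\alpha\in\PP^1(\F_q)$.

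\emph{Step 3: Two special points.} Let $T=S+v$ be standard, with family $\Delta(t)$ and slice $H(t)$, and write $\Delta_j=c_j\Delta(t_j)$. The determinant of $H(t)$ vanishes at more than six points, hence identically. So
$$ \wedge^2H(t)=f(t)\,\kappa(t)\otimes\kappa'(t), $$
with entries in the polynomial ring over $\K$ in $t,\lambda_2,\ldots,\lambda_{m-1}$, where neither $\kappa(t)$ nor $\kappa'(t)$ has a common factor in its entries. The left-hand side has degree $4$ in $t$, and $f(\alpha)=0$. So one of $\kappa(t),\kappa'(t)$ has degree at most $1$ in $t$. Say that it is $\kappa(t)$, the other case being identical.

By (\ref{eq_kappa}) and Lemma \ref{lemma_primitive}, $\kappa(t_j)$ and $\kappa'(t_j)$ are polynomial multiples of $\kappa_j$ and $\kappa_j'$. The product of the two multipliers with $f(t_j)$ is a nonzero constant. Hence
\begin{equation}\label{eq_sj}
\kappa_j=c_js_j\kappa(t_j),\qquad s_j\in\K^*.
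\end{equation}
Let $v'\neq0$ lie in a full block $l\notin B$ of $T$. On $T+v'$, $\kappa_l$ vanishes, but the other $\kappa_j$ do not. Thus $\kappa(t)$ has degree exactly $1$ and restricts to $(t-t_l)\kappa^\circ$, and Lemma \ref{lemma_two} applies.

So every standard $2$-shortening has a pair $\{\alpha,\beta\}\subseteq\PP^1(\F_q)$ of points with special members. The determinant of its slice is then $(t-\alpha)(t-\beta)$ times a fixed polynomial. By (\ref{eq_kappa}), its $\kappa_j$ are all proportional and so are its $\kappa_j'$. Hence Lemma \ref{lemma_two} applies to both.

\emph{Step 4: The pair is invariant.} Let $T$ be as in Step 3, and let $u$ be any vector such that $T+u$ is standard, with family $\Delta^*(t)$. On $T+u$, we have $\Delta(t)=\varphi(t)\Delta^*(t)$ and $\kappa(t)=\chi(t)\kappa^\circ$, where $\varphi$ and $\chi$ are linear forms over $\F_q$ and $\K$, respectively. Let $N(\chi)$ be the product of the $m$ Frobenius conjugates of $\chi$. By (\ref{eq_sj}) and Lemma \ref{lemma_two},
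$$ N(s_j)=\frac{\psi(t_j)\,\varphi(t_j)^m}{N(\chi)(t_j)}\qquad\text{for all }j\in B. $$
The left-hand side does not depend on $u$. Since $|B|>4m$, neither does the rational function $\psi\varphi^m/N(\chi)$. At a point of $\PP^1(\F_q)$, the orders of $\varphi^m$ and $N(\chi)$ are multiples of $m$. So $\{\alpha,\beta\}$ is the set of points of $\PP^1(\F_q)$ where the order of this function is not a multiple of $m$. In particular, the pair does not depend on $u$.

\emph{Step 5: Conclusion.} Fix blocks $1,2,3\notin B$, and nonzero $v\in U_1$, $v'\in U_2$ and $v''\in U_3$. Apply Step 4 to $T=S^++v+v'$ for each move within $\Sh_{B\cup\{1,2\}}$. We find that $S+v+v'$ has the same pair $\{\alpha,\beta\}$ for all $S$ in this set.

For any block $j\neq1,2$, choose such an $S$ in which $j$ is full. As $\Delta_j$ is irreducible, $t_j\notin\{\alpha,\beta\}$. Next, choose $S$ in which block $3$ is full. By Step 4, $S+v'+v''$ and $S+v+v''$ also have the pair $\{\alpha,\beta\}$, and so $t_1,t_2\notin\{\alpha,\beta\}$. The $\ell$ distinct points $t_j$ thus avoid two points of $\PP^1(\F_q)$. Hence $\ell\leq q-1$, a contradiction.
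\end{proof}

\begin{remark}
The bound $q>162m^4$ is needed in full only to factor $G$ in Proposition \ref{prop_special}. Everywhere else, it would suffice that $q$ exceed a constant multiple of $m$. For $m\geq2$, Theorems \ref{th_mosrd} and \ref{th_msrd} leave open only the part of \cite[Conj. 7.4]{mosrd} with $r=1$ and $q\leq162m^4$.
\end{remark}

\end{document}
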